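\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem*{exl}{Example}
\newtheorem*{red}{Reminder}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cV}{\mathcal{V}}

\begin{document}

\title{Fundamental Groups and Coverings of Taut Submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 53C42, Secondary 53C40, 57R19}

\begin{abstract}
We show that the fundamental group of a compact taut submanifold of a Euclidean space is nilpotent, that its center has finite index, and that it is a $2$-group if it is finite. The universal covering has the homotopy type of a finite Poincar\'e complex. Nothing is assumed about the dimension, the codimension or the multiplicities of the principal curvatures. It follows that an aspherical taut submanifold is homeomorphic to a torus. We also solve the existence problem for taut embeddings of compact space forms. Those which admit one are the spheres, the real projective spaces, the tori and the quaternion space $S^3/Q_8$.
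\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A compact connected smooth submanifold $M$ of a Euclidean space is called \emph{taut} if every squared distance function that is a Morse function on $M$ is perfect over $\Z_2$. The name is due to Carter and West \cite{CW}. Other coefficient fields give no further examples, by a theorem of Wiesendorf \cite{W14}. A basic problem of the subject is to decide which manifolds admit a taut embedding; see \cite{Ce} for a recent survey.

The answer is known in low dimensions. Banchoff \cite{Ba} showed that the only surfaces are $S^2$, $\R P^2$ and $T^2$. Pinkall and Thorbergsson \cite{PT} found that there are seven manifolds in dimension three, namely
\begin{equation}\label{eq:PT}
S^3,\quad \R P^3,\quad S^3/Q_8,\quad S^1\times S^2,\quad (S^1\times S^2)/\Z_2,\quad S^1\times\R P^2,\quad T^3 .
\end{equation}
Here $Q_8$ is the quaternion group, and the fifth space is the non-orientable $S^2$-bundle over the circle. For results in dimension four see \cite{Go}. In arbitrary dimension, Thorbergsson \cite{T88} proved that torsion elements of $H_1(M;\Z)$ have order at most two, which excludes all lens spaces whose fundamental group has order greater than two. Wiesendorf \cite{W26} has recently shown that only finitely many diffeomorphism types occur in each dimension.

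Much more is known about proper Dupin hypersurfaces, i.e. taut hypersurfaces whose principal curvatures have constant multiplicities. They are sphere bundles over their focal manifolds, and Grove and Halperin \cite{GH} used this to determine their fundamental groups. In a general taut submanifold the principal curvatures collide and these bundles are not available. To our knowledge it has been open whether the fundamental group is even virtually solvable. Our first result gives a stronger statement.\\

\noindent\textbf{Theorem A}
\emph{Let $M$ be a compact taut submanifold of dimension $n$. Then $\pi_1(M)$ is nilpotent, it is generated by at most $n$ elements, and its center has index at most $2^n n!$. If $\pi_1(M)$ is finite, then it is a $2$-group.}\\

In particular, $\pi_1(M)$ has a finite normal subgroup with quotient $\Z^k$, where $k=b_1(M;\Q)$. Our second result says that the universal covering behaves homotopically like the product of $\R^k$ and a closed manifold.\\

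\noindent\textbf{Theorem B}
\emph{Let $M$ be a compact taut submanifold of dimension $n$ and let $k=b_1(M;\Q)$. Then the universal covering of $M$ is homotopy equivalent to a finite Poincar\'e complex of formal dimension $n-k$. Moreover, $M$ is finitely covered by a nilpotent space with fundamental group $\Z^k$.}\\

Thus all homotopy groups of a taut submanifold are finitely generated. The two theorems also settle the embedding problem for aspherical manifolds up to homeomorphism.\\

\noindent\textbf{Theorem C}
\emph{A compact taut submanifold of dimension $n$ is aspherical if and only if $b_1(M;\Q)=n$, and in this case it is homeomorphic to $T^n$.}\\

For manifolds of constant curvature we obtain a complete answer up to diffeomorphism. It extends the results on lens spaces and on dimensions two and three quoted above. The embeddings are not required to be isometric.\\

\noindent\textbf{Theorem D}
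\emph{A compact space form of dimension $n$ admits a taut embedding into a Euclidean space if and only if it is diffeomorphic to $S^n$, $\R P^n$, $T^n$ or $S^3/Q_8$.}\\

By \cite{W26}, compact embedded Dupin submanifolds are taut, so all four theorems apply to them, whether or not they are proper. We do not determine exactly which groups occur in Theorem A. In particular, we do not know whether the nilpotency class can exceed two.

Let us describe the proofs. A simple principal curvature of a generic normal vector gives a round circle in $M$. If such circles are the fibers of a bundle, their class generates a normal subgroup. This is the mechanism behind the results of Galaz-Garc\'ia and Radeschi \cite{GR} and of Khalili Samani and Radeschi \cite{KR} on nilpotency of leaves of singular Riemannian foliations, which are close analogues of Theorems A and B. In our situation the circles may be permuted along loops, and they need not converge at a point where principal curvatures collide. They can, however, be continued along analytic paths. Since $M$ is analytic by \cite{Ch} and \cite{W26}, we obtain a finite conjugation invariant generating set of $\pi_1(M)$. Its members are ordered by their principal curvatures, and each of them normalizes the subgroup generated by its predecessors. This is carried out in Section \ref{sec:circles}, where we prove Theorem A.

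In Section \ref{sec:coverings} we consider a nontrivial character of $\pi_1(M)$. We decompose the unit normal bundle into taut submanifolds of lower dimension on each of which the character remains nontrivial. The dimension of the pieces may jump. We handle this with the Leray spectral sequence, a tool applied to such singular families of critical manifolds in \cite{W14}, and deduce Theorems B and C. For Theorem D it then remains to exclude quotients of spheres by generalized quaternion groups. Here we use the cycles of Bott and Samelson \cite{BS}, in the form given to them by Thorbergsson \cite{T83}.

\section{Curvature Circles}
\label{sec:circles}

\subsection{Curvature Surfaces}

Taut submanifolds are always compact, connected and of positive dimension. By stereographic projection we regard $M^n$ as a submanifold of the unit sphere $S$ of a Euclidean space $V$. Tautness then means that those height functions $\ell_u=\langle u,\cdot\rangle|_M$, $u\in V$, which are Morse functions are perfect over $\Z_2$. After passing to the affine span of $M$ and rescaling, we may assume that $\ell_u$ is constant only for $u=0$.

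\begin{red}
We use the following known facts about a taut submanifold $M\subset S$.
\begin{enumerate}
\item[(T1)] The inclusion of every sublevel set $\{\ell_u\le\tau\}$ into $M$ is injective in \v Cech homology with coefficients in $\Z_2$. A taut curve is a round circle. See \cite{CR}.
\item[(T2)] Every $\ell_u$ is a Morse-Bott function, and every component of positive dimension of its critical set is a taut submanifold (Ozawa \cite{O}).
\item[(T3)] $M$ is a real analytic submanifold (Chi \cite{Ch}; see also \cite{W26}).
\item[(T4)] Every torsion element of $H_1(M;\Z)$ has order at most two (Thorbergsson \cite{T88}).
\end{enumerate}
\end{red}

Let $E$ be the normal bundle of $M$ in $S$. It is a connected analytic manifold which is homotopy equivalent to $M$. We write its points as $e=(x,\xi)$. By the \emph{eigenvalues of $e$} we mean those of the shape operator $A_\xi$. The height functions that are critical at $x$ are the $\ell_u$ with $u=\xi+\tau x$, where $(x,\xi)\in E$ and $\tau\in\R$. The critical value is $\tau$ and the Hessian is $A_\xi-\tau$. So the index is the number of eigenvalues below $\tau$, counted with multiplicity.

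\begin{dfn}
Let $\lambda$ be an eigenvalue of $e=(x,\xi)$ and put $u=\xi+\lambda x$. The \emph{curvature surface} $F(e,\lambda)$ is the component through $x$ of the critical set of $\ell_u$. Its \emph{lift} is
\[
\widehat F(e,\lambda)=\{(y,u-\lambda y)\mid y\in F(e,\lambda)\}\subset E .
\]
\end{dfn}

By (T2), $F(e,\lambda)$ is taut and its dimension is the multiplicity of $\lambda$. At every point of $\widehat F(e,\lambda)$, the number $\lambda$ is an eigenvalue with this same multiplicity. By compactness there is therefore an $\varepsilon>0$ such that
\begin{equation}\label{eq:gap}
\text{$\lambda$ is the only eigenvalue in $[\lambda-\varepsilon,\lambda+\varepsilon]$ of any point of $\widehat F(e,\lambda)$.}
\end{equation}
In particular, the number of eigenvalues below $\lambda$ is constant along $\widehat F(e,\lambda)$. If $\lambda$ is simple, then $F(e,\lambda)$ is a round circle, which we call a \emph{curvature circle}.

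Let $g$ be the largest number of distinct eigenvalues of a point of $E$. We call $e$ \emph{regular} if it has $g$ distinct eigenvalues. This is equivalent to the non-vanishing of the analytic function $\det(\operatorname{tr}A_\xi^{i+j})_{0\le i,j<g}$. Hence the regular points form an open set of full measure. Moreover, an analytic path $[0,1]\to E$ that contains a regular point is regular at all but finitely many times.

\subsection{Continuation along Paths}

In this subsection we follow the curvature circles through the points that are not regular.

\begin{lem}\label{lem:cont}
Let $e(t)=(x(t),\xi(t))$, $t\in[0,1]$, be an analytic path in $E$ that contains a regular point. Then there are analytic functions $\mu_1,\dots,\mu_s$, $s\le n$, and continuous families of loops $\gamma_1^t,\dots,\gamma_s^t$ in $M$, based at $x(t)$, with the following properties.
\begin{enumerate}
\item For all $t$, the number $\mu_i(t)$ is an eigenvalue of $e(t)$ and $\gamma_i^t$ lies in $F(e(t),\mu_i(t))$.
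\item If $e(t)$ is regular, then the $\mu_i(t)$ are distinct, they are exactly the simple eigenvalues of $e(t)$, and $\gamma_i^t$ runs once around $F(e(t),\mu_i(t))$.
\end{enumerate}
\end{lem}

\begin{proof}
By Rellich's theorem \cite[Chapter II, \S6]{Ka}, there are analytic functions $\mu_1,\dots,\mu_n$ and an analytic orthonormal frame $X_1,\dots,X_n$ of $TM$ along $x(t)$ with $A_{\xi(t)}X_j=\mu_jX_j$. Two of the $\mu_j$ are either identical or agree at finitely many times. Hence there are exactly $g$ different functions among them, and they take $g$ different values at every regular time. Let $\mu_1,\dots,\mu_s$ be those which occur only once.

Fix $i\le s$ and put $X=X_i$. For each $t$ let $H_t=\nabla\operatorname{grad}\ell_{u(t)}$, where $u(t)=\xi(t)+\mu_i(t)x(t)$. The vector $T(t)=(\nabla_XH_t)X\in T_{x(t)}M$ depends analytically on $t$.

At a regular time, let $y$ be the unit speed parametrization of $F(e(t),\mu_i(t))$ with initial velocity $X(t)$, and let $\kappa(t)=\nabla_{y'}y'(0)$. Then $\kappa\perp X$. Since $y$ consists of critical points of $\ell_{u(t)}$, we have $H_ty'=0$. Differentiating along $y$ gives $T+H_t\kappa=0$, so
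\[
\kappa=-\sum_{j\neq i}\frac{\langle T,X_j\rangle}{\mu_j-\mu_i}\,X_j .
\]
The curvature vector of the circle in $V$ is $k=\kappa+\mathrm{II}(X,X)$, where $\mathrm{II}$ is the second fundamental form of $M$ in $V$. Thus $k$ is a meromorphic function of $t$, and $|k|\ge1$ because $M\subset S$. At regular times the circle is parametrized by
\[
\gamma_i^t(\theta)=x+\frac{\sin\theta}{|k|}\,X+\frac{1-\cos\theta}{|k|^2}\,k,\qquad\theta\in[0,2\pi].
\]

Let $t_0$ be one of the remaining times. If $k$ has no pole at $t_0$, this formula extends continuously to $t_0$. If $k$ has a pole, the loops converge uniformly, from both sides, to the constant loop at $x(t_0)$. In either case the limit is a loop at $x(t_0)$ consisting of critical points of $\ell_{u(t_0)}$. Hence it lies in $F(e(t_0),\mu_i(t_0))$.
\end{proof}

Curvature circles have no preferred orientation. By the \emph{class} of a loop at $x$ we therefore mean the corresponding pair $\{c,c^{-1}\}\subset\pi_1(M,x)$. A \emph{family} of classes is an unordered list in which repetitions are allowed. A path in $E$ or in $E\times\R$ \emph{transports} classes by means of the change of base point along its projection to $M$. We set
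\[
\Omega=\{(e,\tau)\in E\times\R\mid\tau\text{ is not an eigenvalue of }e\}.
\]

\begin{prop}\label{prop:family}
One can assign to every $(e,\tau)\in\Omega$, $e=(x,\xi)$, a family $\cC(e,\tau)$ of classes in $\pi_1(M,x)$ such that the following holds.
\begin{enumerate}
\item[(a)] If $e$ is regular, then $\cC(e,\tau)$ consists of the classes of the circles $F(e,\lambda)$, where $\lambda$ runs through the simple eigenvalues below $\tau$.
\item[(b)] Every path in $\Omega$ from $(e,\tau)$ to $(e',\tau')$ transports $\cC(e,\tau)$ to $\cC(e',\tau')$.
\item[(c)] For every $e$ there are eigenvalues $\mu_1,\dots,\mu_s$ of $e$ and loops $\gamma_i$ in $F(e,\mu_i)$ such that, for all $(e,\tau)\in\Omega$, the family $\cC(e,\tau)$ consists of the classes of the $\gamma_i$ with $\mu_i<\tau$.
\end{enumerate}
\end{prop}

\begin{proof}
For regular $e$ we take (a) as the definition. We first prove (b) when $e$ and $e'$ are regular. The set $\Omega$ is open and the regular points are dense. So the given path is homotopic in $\Omega$, with fixed ends, to a concatenation of analytic paths $(e(t),\tau(t))$ with regular end points. We apply Lemma \ref{lem:cont} to each of these. As $\mu_i(t)-\tau(t)$ never vanishes, the set of indices $i$ with $\mu_i(t)<\tau(t)$ is independent of $t$. The homotopies $\gamma_i^t$ now give the claim.

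For an arbitrary point of $\Omega$, define $\cC$ by transport along a path in $\Omega$ from a regular point. By what we have just shown, this does not depend on any choices, and (b) holds in general.

For (c), apply Lemma \ref{lem:cont} to an analytic path from $e=e(0)$ to a regular point, and put $\mu_i=\mu_i(0)$ and $\gamma_i=\gamma_i^0$. Given $\tau$, the path $(e(t),\tau)$ stays in $\Omega$ for small $t$. So (c) follows from (a) and (b).
\end{proof}

We write $\cC(e)$ for $\cC(e,\tau)$ with $\tau$ larger than all eigenvalues of $e$. Any path in $E$ becomes a path in $\Omega$ if we pair it with a large constant $\tau$. Therefore
\begin{equation}\label{eq:total}
\text{every path in $E$ from $e$ to $e'$ transports $\cC(e)$ to $\cC(e')$.}
\end{equation}
In particular, $\cC(e)$ is invariant under conjugation by $\pi_1(M,x)$.

\subsection{The Fundamental Group}

We first show that there are enough curvature circles to generate the fundamental group.

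\begin{dfn}
An element of $\pi_1(M)$ is called \emph{initial} if it is freely homotopic to a circle $F(e,\lambda)$, with either orientation, where $e$ is regular and $\lambda$ is simple and is the smallest eigenvalue of $e$.
\end{dfn}

\begin{lem}\label{lem:gen}
The initial elements generate $\pi_1(M)$.
\end{lem}

\begin{proof}
They generate a normal subgroup. Let $M'\to M$ be the corresponding connected covering. It suffices to construct a section of it.

The map $E\times\R\to V$, $(x,\xi,\tau)\mapsto\xi+\tau x$, is a smooth map between manifolds of equal dimension, so it takes null sets to null sets. We can thus choose $u$ such that $\ell=\ell_u$ is a Morse function and $(x,u-\ell(x)x)$ is regular for every critical point $x$. By tautness $\ell$ has only one local minimum, so the non-empty sets $\{\ell<\tau\}$ are connected.

Choose a section $\sigma$ near the minimum. An extension of $\sigma$ to $\{\ell<\tau\}$ is unique if it exists. Let $\tau$ be the supremum of the values for which it exists, and suppose that $\tau$ is finite. Then $\sigma$ is defined on $\{\ell<\tau\}$. We claim that every point $x$ with $\ell(x)=\tau$ has an evenly covered neighborhood $U$ such that $\sigma$ maps $U\cap\{\ell<\tau\}$ into a single sheet.

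Unless $x$ is a critical point of index one, we can choose $U$ such that this intersection is connected. If $x$ has index one, write $u=\xi+\tau x$. The smallest eigenvalue $\lambda$ of $e=(x,\xi)$ is simple and less than $\tau$. The circle $C=F(e,\lambda)$ is initial, so its lifts to $M'$ are closed. Since $\ell_{\xi+\lambda x}=\lambda$ on $C$, we have
\[
\ell(y)=\tau-(\tau-\lambda)(1-\langle x,y\rangle)\qquad\text{for }y\in C .
\]
Thus the arc $C\setminus\{x\}$ lies in $\{\ell<\tau\}$. If $U$ is a ball in a Morse chart, then $U\cap\{\ell<\tau\}$ has two components. The Hessian is negative on $T_xC$, so each component contains one end of this arc. Because the lifts of $C$ are closed, $\sigma$ maps both components into the same sheet. This proves the claim.

It follows that $\sigma$ extends continuously to the compact set $\{\ell\le\tau\}$, which is the closure of $\{\ell<\tau\}$. A section of a covering over a compact set extends to a neighborhood of that set. This contradicts the choice of $\tau$.
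\end{proof}

\begin{proof}[Proof of Theorem A]
Let $e=(x,\xi)$ be regular and put $G=\pi_1(M,x)$. Let $\lambda_1<\dots<\lambda_s$ be the simple eigenvalues of $e$, and let $c_i\in G$ be represented by the circle $F(e,\lambda_i)$. By \eqref{eq:total}, the set $\{c_1^{\pm1},\dots,c_s^{\pm1}\}$ is conjugation invariant and contains all initial elements. By Lemma \ref{lem:gen} it generates $G$. So $G$ is generated by $s\le n$ elements, and the kernel of its action on this set by conjugation is the center $Z$. The action commutes with inversion, hence $[G:Z]\le 2^n n!$.

Put $G_i=\langle c_1,\dots,c_i\rangle$. Choose $\varepsilon$ for $\lambda_i$ as in \eqref{eq:gap}. Then $\widehat F(e,\lambda_i)\times\{\lambda_i-\varepsilon\}$ is a loop in $\Omega$ whose projection represents $c_i$. By Proposition \ref{prop:family}, conjugation by $c_i$ permutes the classes of $c_1,\dots,c_{i-1}$. We obtain a subnormal series
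\[
1=G_0\trianglelefteq G_1\trianglelefteq\dots\trianglelefteq G_s=G .
\]
In particular, $\langle c_1\rangle$ is subnormal in $G$. This holds for every regular point $e$, so every initial element generates a subnormal cyclic subgroup.

In a finite group, every subnormal nilpotent subgroup lies in the Fitting subgroup, i.e. in the largest normal nilpotent subgroup (see \cite{R} for the group theory used in this paper). The images of the initial elements therefore lie in the Fitting subgroup of $G/Z$. As they generate $G/Z$, this group is nilpotent, and so is $G$.

If $G$ is finite, it is the direct product of its Sylow subgroups. A nontrivial Sylow subgroup of odd order would give odd torsion in $H_1(M;\Z)$, contrary to (T4).
\end{proof}

By Schur's theorem, a group whose center has finite index has a finite commutator subgroup. So $\pi_1(M)$ has a finite normal subgroup with quotient $\Z^k$, $k=b_1(M;\Q)$, as stated in the introduction.

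\begin{exl}
Cartan's isoparametric hypersurface in $S^4$ with three principal curvatures is diffeomorphic to $S^3/Q_8$. Its curvature circles represent the three classes $\{\pm i\}$, $\{\pm j\}$ and $\{\pm k\}$. Thus the group in Theorem A need not be abelian.
\end{exl}

\section{Coverings of Taut Submanifolds}
\label{sec:coverings}

\subsection{Cohomology with Local Coefficients}

A character of $\pi_1(M)$ singles out one curvature surface for each normal vector. The next lemma shows that these surfaces are the components of the fibers of a continuous map, although their dimensions may vary.

\begin{lem}\label{lem:dec}
Let $M\neq S$ be taut, let $B\subset E$ be its unit normal bundle, and let $\varphi$ be a nontrivial homomorphism from $\pi_1(M)$ to an abelian group. Then there is a continuous map $f:B\to V\times\R$ with the following property. Every fiber of $f$ is a finite disjoint union of lifts of curvature surfaces $F$ such that $0<\dim F<n$ and $\varphi$ is nontrivial on $\pi_1(F)$.
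\end{lem}

\begin{proof}
For $(e,\tau)\in\Omega$, let $N(e,\tau)$ be the number of members of $\cC(e,\tau)$ on which $\varphi$ is nontrivial. By Proposition \ref{prop:family}, $N$ is locally constant on $\Omega$, non-decreasing in $\tau$, and zero if $\tau$ lies below all eigenvalues. It is positive for large $\tau$, since $\cC(e)$ generates $\pi_1(M)$ by \eqref{eq:total} and Lemma \ref{lem:gen}. Hence
\[
\lambda(e)=\inf\{\tau\mid (e,\tau)\in\Omega,\ N(e,\tau)>0\}
\]
is an eigenvalue of $e$. For small $\varepsilon>0$ we have
\[
N(e,\lambda(e)-\varepsilon)=0<N(e,\lambda(e)+\varepsilon).
\]
These relations persist if the first argument is moved slightly, so the function $\lambda$ is continuous. By \eqref{eq:gap} they also persist if the first argument is moved within $\widehat F(e,\lambda(e))$, and it follows that $\lambda$ is constant on this set.

For $e=(x,\xi)\in B$ define
\[
f(e)=(\xi+\lambda(e)x,\ \lambda(e)).
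\]
Let $f(e)=(u,\lambda)$. For $y\in F(e,\lambda)$ we have $|u-\lambda y|^2=|u|^2-\lambda^2=1$. So $\widehat F(e,\lambda)$ lies in $B$, and it lies in the fiber of $f$ through $e$. This fiber is therefore the union of the lifts of some of the finitely many components of the critical set of $\ell_u$. Since $u\ne0$, the function $\ell_u$ is not constant, so these components have dimension less than $n$.

Finally, $N(e,\cdot)$ jumps at $\lambda(e)$. By Proposition \ref{prop:family}(c), $F(e,\lambda(e))$ contains a loop on which $\varphi$ is nontrivial.
\end{proof}

\begin{prop}\label{prop:acyclic}
Let $M$ be taut and let $\cV$ be a local system of vector spaces over a field $K$ on $M$. Suppose that there are an even integer $d>0$ and a nontrivial homomorphism $\varphi:\pi_1(M)\to K^\times$ such that, for all $a\in\pi_1(M)$, the monodromy of $a^d$ is multiplication by $\varphi(a)$. Then $H^*(M;\cV)=0$.
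\end{prop}

\begin{proof}
We use induction on $n$. If $M=S$, then $M$ is a circle, because $\varphi$ is nontrivial. The monodromy $\rho$ of a generator $a$ satisfies $\rho^d-1=\varphi(a)-1\ne0$. So $\rho-1$ is invertible and the cohomology vanishes. By (T1) this covers the case $n=1$.

Now let $M\neq S$ and let $f$ be as in Lemma \ref{lem:dec}. We also write $\cV$ for its pullback to $B$. The curvature surfaces that make up the fibers of $f$ are taut by (T2), and the induction hypothesis applies to the restrictions of $\cV$ to them. Since $f$ is proper, the stalks of the Leray sheaves $R^if_*\cV$ are the cohomology groups of the fibers. So all these sheaves vanish, and the Leray spectral sequence gives $H^*(B;\cV)=0$ (cf. \cite{Br}).

Let $r\ge1$ be the rank of $E$ and let $\mathfrak o$ be its orientation system. Since $d$ is even, $\cV\otimes\mathfrak o$ satisfies the same hypothesis as $\cV$. Hence $H^*(B;\cV\otimes\mathfrak o)=0$ as well. The Gysin sequence of $B\to M$ now gives
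\[
H^i(M;\cV)\cong H^{i-r}(M;\cV\otimes\mathfrak o)\cong H^{i-2r}(M;\cV)
\]
for all $i\in\Z$. As the groups of negative degree vanish, they all do.
\end{proof}

\subsection{The Universal Covering}

We now apply Proposition \ref{prop:acyclic} to the characters of a central subgroup of finite index.

\begin{proof}[Proof of Theorem B]
Let $G=\pi_1(M)$, let $Z$ be its center and let $d_1=[G:Z]$. The transfer $G\to Z$ is the map $a\mapsto a^{d_1}$, which is therefore a homomorphism. Choose an even integer $d_2>0$ that annihilates the torsion of the finitely generated group $Z$, and put $d=d_1d_2$. Then
\[
\Lambda=\{a^d\mid a\in G\}
\]
is a torsion free central subgroup. It contains the $d$-th powers of all elements of $Z$, so it has finite index. Since $[G,G]$ is finite, $\Lambda\cong\Z^k$.

Put $R=\Z[\Lambda]$. A triangulation of $M$ makes the chain complex $C_*$ of the universal covering $\widetilde M$ a bounded complex of finitely generated free $R$-modules. As $R$ is Noetherian, $H=H_*(\widetilde M;\Z)$ is a finitely generated $R$-module.

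Let $I\subset R$ be the augmentation ideal and let $\mathfrak m$ be a maximal ideal that does not contain $I$. Put $K=R/\mathfrak m$. The induced character $\psi:\Lambda\to K^\times$ is nontrivial, and so is the character $\varphi(a)=\psi(a^d)$ of $G$. On the finite dimensional representation $W=\Z[G]\otimes_RK$, the element $a^d$ acts as $\varphi(a)$. Applying Proposition \ref{prop:acyclic} to the dual representation, we get
\[
H_*(C_*\otimes_RK)=H_*(M;W)=0 .
\]
This implies that the localization $H_{\mathfrak m}$ is zero. Indeed, if $j$ were the lowest degree in which it is non-zero, then $H_j(C_*\otimes_RK)=(H_j)_{\mathfrak m}\otimes_RK$ would be non-zero by Nakayama's lemma.

Thus every maximal ideal that contains the annihilator of $H$ contains $I$. Since $R$ is a Noetherian Jacobson ring, $I^mH=0$ for some $m$. The ring $R/I^m$ is a finitely generated abelian group, and hence so is $H$. A simply connected CW complex with finitely generated total homology is homotopy equivalent to a finite complex, so this applies to $\widetilde M$.

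The equation $I^mH=0$ also says that $\Lambda$ acts nilpotently on $H$. As $\Lambda$ is abelian, the finite covering $M'=\widetilde M/\Lambda$ is a nilpotent space \cite[Chapter II, \S2]{HMR}.

Finally, consider the homotopy fibration $\widetilde M\to M'\to T^k$. If the three spaces of a fibration have the homotopy type of finite complexes and the total space is a Poincar\'e complex, then so are the fiber and the base, and the formal dimensions add \cite{Got}. Hence $\widetilde M$ is a Poincar\'e complex of formal dimension $n-k$.
\end{proof}

\begin{proof}[Proof of Theorem C]
A simply connected Poincar\'e complex is contractible if and only if its formal dimension is zero. So the equivalence follows from Theorem B. If $M$ is aspherical, then $\pi_1(M)$ is torsion free. Its finite normal subgroup with quotient $\Z^n$ is then trivial, and $M$ is homotopy equivalent to $T^n$. It is homeomorphic to $T^n$ by \cite{HW} for $n\ge5$, by \cite[\S11.5]{FQ} for $n=4$, and by \eqref{eq:PT} for $n=3$. The cases $n\le2$ are clear.
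\end{proof}

Theorem B also gives obstructions that the fundamental group does not detect.

\begin{cor}
If a taut submanifold of dimension $n\ge3$ with infinite fundamental group is a connected sum $M_1\#M_2$, then one of the summands is a homotopy sphere.
\end{cor}

\begin{proof}
A free product of two nontrivial groups has trivial center. By Theorem A we may therefore assume that $M_2$ is simply connected. Then $\widetilde M$ is the connected sum of $\widetilde M_1$ with infinitely many copies of $M_2$. For $0<i<n$, each copy contributes a summand $H_i(M_2;\Z)$ to $H_i(\widetilde M;\Z)$. By Theorem B these summands vanish.
\end{proof}

\subsection{Space Forms}

Theorem A leaves only one family of space forms undecided. We exclude it with the next lemma.

\begin{lem}\label{lem:quat}
Let $Q$ be a generalized quaternion $2$-group acting freely and isometrically on $S^n$, $n\ge7$. Then $S^n/Q$ has no taut embedding.
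\end{lem}

\begin{proof}
Suppose that $M=S^n/Q$ is taut. In degrees at most four, the homology and cohomology of $M$ are those of $Q$ (see \cite[Chapter IV]{AM}). In particular,
\[
H_1(M;\Z_2)=\Z_2^2,\qquad H_3(M;\Z)=\Z_{|Q|},\qquad H^3(M;\Z_2)\cong H^4(M;\Z_2)\cong\Z_2 .
\]
The generator of $H^4(M;\Z_2)$ is not a sum of products of classes of positive degree. It is the Stiefel-Whitney class $w_4(\mathcal W)$ of the flat real vector bundle $\mathcal W$ of rank four given by the inclusion $Q\subset\mathrm{Sp}(1)$.

If $\lambda$ is the smallest eigenvalue of $e=(x,\xi)$, then $F(e,\lambda)$ is a critical manifold of index zero. It is thus a component of $\{\ell_{\xi+\lambda x}\le\lambda\}$. By (T1) it is the whole of this set, and
\begin{equation}\label{eq:top}
H_*(F(e,\lambda);\Z_2)\to H_*(M;\Z_2)\quad\text{is injective.}
\end{equation}

\emph{Step 1. The smallest eigenvalue of a point of $E$ never has multiplicity two or four.}
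Let $F$ be its curvature surface. If $\dim F=2$, then $F$ is $S^2$, $\R P^2$ or $T^2$. The sphere contradicts \eqref{eq:top}, since $\pi_2(M)=0$. So does the projective plane, since the only involution $-1$ of $Q$ lies in $[Q,Q]$. For the torus, \eqref{eq:top} gives an abelian subgroup of $Q$ that maps onto $H_1(Q;\Z_2)$. By Burnside's basis theorem this subgroup is $Q$, which is absurd.

Let $\dim F=4$. By \eqref{eq:top}, the ring $H^*(F;\Z_2)$ is a quotient of $H^*(M;\Z_2)$. So all products of classes of positive degree vanish in $H^4(F;\Z_2)$, and $F$ is a $\Z_2$-homology sphere by Poincar\'e duality. Being taut, $F$ has a Morse function with two critical points and is homeomorphic to $S^4$. This contradicts \eqref{eq:top}, since $\pi_4(M)=0$.

\emph{Step 2. No height function has a critical circle of index three.}
Suppose that $C$ is such a circle for $\ell_u$, at level $\lambda$. Choose $\varepsilon$ such that $\lambda$ is the only critical value in $J=[\lambda-\varepsilon,\lambda+\varepsilon]$, and consider the pair
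\[
P=(\{\ell_u\le\lambda+\varepsilon\},\{\ell_u\le\lambda-\varepsilon\}).
\]
By Morse-Bott theory, $H_*(P;\Z)$ has $H_{*-3}(C;\mathfrak o)$ as a direct summand, where $\mathfrak o$ is the orientation system of the negative bundle of $C$. So $H_3(P;\Z)$ has a summand $\Z$ or $\Z_2$, and $H_3(P;\Z_2)$ and $H_4(P;\Z_2)$ are non-zero.

Let $\ell_{u'}$ be a Morse function with $u'$ close to $u$. By tautness it has exactly one critical point of index three and one of index four. Since $H_3(M;\Z)=\Z_{|Q|}$, its integral Morse complex satisfies $\partial_3=0$ and $\partial_4=\pm|Q|$. The homology of $P$ is computed by the subquotient complex spanned by the critical points with values in $J$. This complex must contain both of these points. Hence $H_3(P;\Z)=\Z_{|Q|}$. But a cyclic $2$-group of order at least eight has no summand $\Z$ or $\Z_2$.

\emph{Step 3. A cycle representing the generator of $H_4(M;\Z_2)$.}
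Choose a Morse function $\ell_u$ and let $x$ be its critical point of index four. Write $u=\xi+\tau x$ and $e=(x,\xi)$. Let $\sigma_0$ be the largest eigenvalue of $e$ below $\tau$, and let $4-i$ be its multiplicity. Step 1 excludes $i=0$ and Step 2 excludes $i=3$, so $i\in\{1,2\}$. Along $\widehat F(e,\sigma_0)$ there are exactly $i$ eigenvalues below $\sigma_0$, and they are simple by Step 1.

Following \cite{BS} and \cite{T83}, let $Y$ be the set of tuples $(e_0,\dots,e_i)$ with
\[
e_0\in\widehat F(e,\sigma_0)\qquad\text{and}\qquad e_j\in\widehat F(e_{j-1},\sigma_j)\quad\text{for }1\le j\le i,
\]
where $\sigma_j$ is the largest eigenvalue of $e_{j-1}$ below $\sigma_{j-1}$. The eigenvalues $\sigma_1,\dots,\sigma_i$ are simple, and $\sigma_i$ is the smallest eigenvalue of $e_{i-1}$. By the formulas in the proof of Lemma \ref{lem:cont}, the circle of a simple eigenvalue depends smoothly on the point of $E$. So $Y$ is an iterated circle bundle over $F(e,\sigma_0)$ and hence a closed $4$-manifold.

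Let $x_j$ be the foot point of $e_j$, and define $h:Y\to M$ by $h(e_0,\dots,e_i)=x_i$. The pairs $(e_{j-1},\sigma_j)$ and $(e_j,\sigma_j)$ determine the same height function, and so do $(e,\sigma_0)$ and $(e_0,\sigma_0)$. Using this repeatedly, we find
\[
\ell_u(x_i)=\tau-(\tau-\sigma_0)(1-\langle x,x_i\rangle)-\sum_{j=1}^i(\sigma_{j-1}-\sigma_j)(1-\langle x_{j-1},x_i\rangle).
\]
Thus $h$ maps $Y$ into $M^\tau=\{\ell_u\le\tau\}$, and $(e,\dots,e)$ is the only point that is mapped to level $\tau$.

At this point, the image of $dh$ contains the eigenspace of each $\sigma_j$. To see this, vary $e_j$ and set all later entries equal to it. So $dh$ is an isomorphism onto the negative space of the Hessian of $\ell_u$ at $x$. Consequently $h_*[Y]$ is non-zero in $H_4(M^\tau,M^\tau\setminus\{x\};\Z_2)$. It is then non-zero in $H_4(M^\tau;\Z_2)$ and, by (T1), in $H_4(M;\Z_2)$. We conclude that
\begin{equation}\label{eq:w4}
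w_4(h^*\mathcal W)\neq0 .
\end{equation}

\emph{Step 4. The bundle $h^*\mathcal W$ is pulled back from a $3$-manifold.}
Forgetting $e_i$ defines a circle bundle $p:Y\to Y'$ with $\dim Y'=3$. The map $h$ identifies each fiber with the curvature circle of a smallest eigenvalue. By \eqref{eq:top}, the class of this circle in $Q$ is different from $-1$. So the holonomy of $h^*\mathcal W$ around the fiber is an orthogonal map without the eigenvalue $-1$. Let $L$ be its principal logarithm.

Parametrize the fiber by $\theta\in[0,1]$, proportionally to the arc length of the curvature circle. Let $P_\theta$ denote parallel transport along it. The sections
\[
\theta\mapsto P_\theta\exp(-\theta L)\,v
\]
close up. They form a vector space of dimension four, which trivializes $h^*\mathcal W$ along the fiber. The principal logarithm is continuous, commutes with conjugation and changes sign under inversion. Therefore this space is independent of the initial point and of the orientation of the fiber, and it varies continuously with the fiber.

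These spaces form a vector bundle $\mathcal W'$ over $Y'$ with $p^*\mathcal W'\cong h^*\mathcal W$. Since $w_4(\mathcal W')=0$ for dimensional reasons, this contradicts \eqref{eq:w4}.
\end{proof}

\begin{proof}[Proof of Theorem D]
The round sphere, the Veronese embedding of $\R P^n$, a product of $n$ round circles and Cartan's hypersurface $S^3/Q_8\subset S^4$ are taut \cite{CR}.

Conversely, let $M$ be a compact space form with a taut embedding. If its curvature is non-positive, then $\pi_1(M)\cong\Z^n$ by Theorem C. For $n\ge2$ this is impossible in the hyperbolic case. In the flat case it implies that $M$ is a torus.

Now let $M=S^n/G$ with $n\ge2$. By Theorem A, $G$ is a $2$-group. A $2$-group acting freely and isometrically on a sphere is cyclic or generalized quaternion, and in the latter case $n\equiv3\pmod 4$; see \cite{Wo}. If $G$ is cyclic, then $|G|\le2$ by (T4), so $M$ is $S^n$ or $\R P^n$. Otherwise $n=3$ by Lemma \ref{lem:quat}, and the list \eqref{eq:PT} shows that $M$ is $S^3/Q_8$.
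\end{proof}

\end{document}
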